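\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Al}{\mathtt{Alph}}
\newcommand{\eps}{\varepsilon}
\newcommand{\trans}[1]{\xrightarrow{#1}}

\begin{document}
\title{Tight Bounds for Separating Regular Languages\\ by Subsequences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
How complicated must a piecewise testable language be in order to separate two regular languages? For nondeterministic automata with $m$ and $n$ states, we show that if a separator exists, then subsequences of length $2(m+n)$ suffice over every alphabet, and that the factor $2$ is optimal. We also construct a separator that uses subsequences of linear length and can be evaluated in polynomial time. Finally, we show that the longest zigzags between separable languages have length $2^{\Theta(m+n)}$ and can be exponentially longer than $2^{m+n}$.
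\end{abstract}

\section{Introduction}

This paper is about the cost of telling two regular languages apart by a simple test. The tests we allow are piecewise testable languages, which look only at the subsequences of a word up to some length. Our question is the following:
\begin{quote}
Suppose that NFAs with $m$ and $n$ states accept languages that some piecewise testable language separates. How long are the subsequences that a separator has to inspect, and can we obtain such a separator efficiently?
\end{quote}

Czerwi\'nski, Martens, and Masopust~\cite{CMM} proved that the existence of a separator is decidable in polynomial time. They characterized it by the absence of a common pattern in the automata (\emph{synchronizability}), and also by the absence of an infinite \emph{zigzag}, an increasing sequence of words that alternates between the languages. They close by asking how large a separator is and whether one can be computed efficiently.

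Both of their applications depend on the answer. In approximate query answering, a separator replaces a query, so it should use short subsequences and be cheap to evaluate. In the simplification of XML Schema, a separator becomes a list of prioritized rules, and the number of rules is governed by the length of the finite zigzags. We make the characterization of~\cite{CMM} quantitative and its decision procedure constructive. We obtain the following results.

\smallskip\noindent (1)
If the automata are not synchronizable, then subsequences of length at most $2(m+n)$ separate their languages (Section~\ref{sec:short}). The best earlier bound that we know of is due to Place, van Rooijen, and Zeitoun~\cite{PRZ}. It is
\[
p\,|\Sigma|\,2^{2^{|\Sigma|}|\Sigma|(p|\Sigma|+1)},\qquad\text{where } p=\max(m,n)+1 .
\]
Our bound is linear and independent of the alphabet $\Sigma$. Its proof also gives a short new proof of the hard direction of the characterization by synchronizability.

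\smallskip\noindent (2)
The bound is optimal, including its leading constant. Over five letters, length $(2-o(1))(m+n)$ can be necessary as $\min(m,n)\to\infty$ (Section~\ref{sec:short}).

\smallskip\noindent (3)
We give an explicit separator that uses subsequences of length $O(m+n)$ and whose membership problem is solvable in time polynomial in the automata and the input word (Section~\ref{sec:compute}).

\smallskip\noindent (4)
The maximal length of a zigzag between separable languages is $2^{\Theta(m+n)}$ (Section~\ref{sec:zigzag}). Holub, Masopust, and Thomazo~\cite{HMT} proved the upper bound $(d^{|\Sigma|+1}-1)/(d-1)$, where $d$ is the number of states on a longest simple path, and the lower bound $\Omega(2^{m+n})$. Their Open Problem~1 asks whether, over large alphabets, the length is at most $(d^{m+n+1}-1)/(d-1)$, or even at most $2^{m+n}$. We prove the upper bound $118^{m+n}$, which implies the first inequality whenever $d\ge118$. We refute the second by zigzags of length $\Omega(2.08^{m+n})$ for $m=n$.

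\smallskip
Let us place these results among other work. Piecewise testable languages go back to Simon~\cite{Simon}. Their separation problem was first solved algebraically~\cite{AZ}. Polynomial time was reached independently in~\cite{CMM} and~\cite{PRZ}, and the problem is PTIME-complete~\cite{Masopust}. Hofman and Martens~\cite{HM} study its complexity when the length of the subsequences is prescribed. For a language and its complement, zigzags were first bounded by Stern~\cite{Stern}, and Kl\'ima and Pol\'ak~\cite{KP} showed that subsequences no longer than the depth of the minimal DFA suffice.

Several of our tools are borrowed. Common superwords and factorizations with decreasing alphabets are Simon's~\cite{Simon,SS}. Moving through a word by leftmost and rightmost embeddings is the technique of rankers, applied to Simon's congruence in~\cite{FK}. Repeatedly restricting automata to the alphabets of their components is the core of the algorithms in~\cite{CMM,PRZ}. Recursive factorization of the words of a zigzag, and the doubling step in our lower bound, come from~\cite{HMT}.

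\section{Preliminaries and Definitions}

We write $\Al(w)$ for the set of letters of a word $w$, and $u\preceq w$ if $u$ is a subsequence of $w$. We write $u\sim_k v$ if $u$ and $v$ have the same subsequences of length at most $k$. This relation is a congruence. If $u\preceq v\preceq w$ and $u\sim_k w$, then $u\sim_k v$. A language is \emph{$k$-piecewise testable} if it is a union of $\sim_k$-classes, and \emph{piecewise testable} if this holds for some $k$.

\begin{lemma}[Simon~\cite{Simon}; see {\cite[Theorem 6.2.6]{SS}}]\label{lem:simon}
If $u\sim_k v$, then there is a word $w$ with $u\preceq w$, $v\preceq w$, and $w\sim_k u$.
\end{lemma}

Throughout, $\A$ and $\B$ are NFAs over $\Sigma$ with $m$ and $n$ states, and $K$ and $L$ are their languages. NFAs have one initial state unless we say otherwise.

\subsection{Separability, Zigzags, and Synchronization}

A language \emph{separates} $K$ from $L$ if it includes $K$ and is disjoint from $L$. We call $K$ and $L$ \emph{separable} if some piecewise testable language does so. A \emph{zigzag} is a finite or infinite sequence $w_1\preceq w_2\preceq\cdots$ whose words belong alternately to $K$ and $L$. Its \emph{length} is its number of words. (In~\cite{HMT}, zigzags are called towers.)

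For $\Gamma\subseteq\Sigma$, a state $p$ is \emph{$\Gamma$-connected} to a state $p'$ if there is a path $p\trans{x}s\trans{y}s\trans{z}p'$ with $xyz\in\Gamma^*$ and $\Al(y)=\Gamma$. The vertices of the \emph{synchronization graph} are the pairs $(p,q)$ of a state of $\A$ and a state of $\B$. There is an edge from $(p,q)$ to $(p',q')$ if
\begin{itemize}
\item $p\trans{a}p'$ and $q\trans{a}q'$ for some letter $a$, or
\item for some $\Gamma$, state $p$ is $\Gamma$-connected to $p'$ and $q$ is $\Gamma$-connected to $q'$.
\end{itemize}
The automata are \emph{synchronizable} if a pair of accepting states is reachable from the pair of initial states.

\begin{theorem}[{\cite[Theorems 3, 11, and 12]{CMM}}]\label{thm:cmm}
The languages $K$ and $L$ are separable if and only if there is no infinite zigzag between them, if and only if $\A$ and $\B$ are not synchronizable. This can be decided in polynomial time.
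\end{theorem}

\subsection{Runs on Subsequences}

We compare runs on different words by drawing them along a common superword $w=a_1\cdots a_\ell$. Its \emph{positions} are $1,\dots,\ell$ and its \emph{cuts} are $0,\dots,\ell$. Position $z$ lies between cuts $z-1$ and $z$. The \emph{interval} $I=[i,j]$ has the cuts $i,\dots,j$ and the positions $i+1,\dots,j$, and $w[I]=a_{i+1}\cdots a_j$. For a set $U$ of positions, $U[I]$ is the word spelled by the positions of $I$ that belong to $U$. We say that $U$ \emph{spells} $U[0,\ell]$.

A \emph{run on $U$} is a map $\rho$ from cuts to states such that $\rho(z-1)\trans{a_z}\rho(z)$ for $z\in U$, and $\rho(z-1)=\rho(z)$ for $z\notin U$. A \emph{cycle} of $\rho$ is an interval $C=[i,j]$ with $\rho(i)=\rho(j)$, and its \emph{alphabet} is $\Al(U[C])$. The run \emph{absorbs} an interval $I$ if $I$ includes a cycle with alphabet $\Al(w[I])$.

\section{Separation by Short Subsequences}\label{sec:short}

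Our main result adds conditions (2) and (3) below to Theorem~\ref{thm:cmm}.

\begin{theorem}\label{thm:main}
For $k=2(m+n)$, the following are equivalent.
\begin{enumerate}[(1)]
\item $K$ and $L$ are separable by a piecewise testable language.
\item $K$ and $L$ are separable by a $k$-piecewise testable language.
\item There are no words $u\in K$ and $v\in L$ with $u\sim_k v$.
\item $\A$ and $\B$ are not synchronizable.
\end{enumerate}
\end{theorem}

We outline the argument here; all proofs are in the Appendix. The work lies in synchronizing the automata from two words $u\sim_k v$. We embed both in an equivalent word $w$. Positions used by both words give edges of the first kind in the synchronization graph. The next lemma deals with the other positions.

\begin{lemma}[Absorption]\label{lem:absorb}
Let $k=2(m+n)$. Let $U$ and $V$ be sets of positions of $w$ that both spell words $\sim_k$-equivalent to $w$. Let $\rho_U$ be a run of $\A$ on $U$, and let $\rho_V$ be a run of $\B$ on $V$. Then every position outside $U\cap V$ lies in an interval that both runs absorb.
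\end{lemma}

The proof closes in on the position from both sides, building a subsequence letter by letter. While no absorbed interval has been found, the next letter can be chosen so that one run loses a state on one side. Each state can be lost once on the left and once on the right, which explains the factor $2$.

Absorbed intervals may overlap. The following lemma arranges them in a row without losing their cycles.

\begin{lemma}[Blocks]\label{lem:blocks}
Let $\I$ be a family of intervals of $w$. Then $w$ can be cut into consecutive intervals, called blocks, such that each block $B$ satisfies one of the following.
\begin{enumerate}[(a)]
\item $B$ has a single position, which lies in no member of $\I$.
\item For some $I\in\I$, we have $\Al(w[B])\subseteq\Al(w[I])$, and $B$ contains the right end of every interval $C\subseteq I$ with $\Al(w[C])=\Al(w[I])$.
\end{enumerate}
\end{lemma}

One might expect the double counting of states to be an artifact of the proof. It is not.

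\begin{theorem}\label{thm:lower}
Let $m,n\ge9$ and $p=\lfloor\sqrt{\min(m,n)}\rfloor$. There are NFAs over five letters, with at most $m$ and $n$ states, whose languages are separable, but not by a $k$-piecewise testable language for any $k\le(2-1/p)(m+n-4p-4)$.
\end{theorem}

In the construction, one automaton uses a single chain of states to count both a prefix and a suffix of the word. Sharing the chain creates shortcuts, which the other automaton excludes by counting modulo $p$. We apply the following lemma once in each direction.

\begin{lemma}[Wrapping]\label{lem:wrap}
Let $K$ and $L$ be separable, and let $u\sim_k v$ for some $u\in K$ and $v\in L$. Let $p\ge2$ and let $N$ be a positive multiple of $p$. With two new letters, one can build NFAs with $m+p+1$ and $n+N$ states whose languages $K'$ and $L'$ are separable and contain words $u'\in K'$ and $v'\in L'$ with $u'\sim_{k+2N-N/p}v'$.
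\end{lemma}

\section{Computing a Separator}\label{sec:compute}

By Theorem~\ref{thm:main}, a separator can be written as a boolean combination of tests for subsequences of linear length. In general it cannot be written out in polynomial time. Indeed, a combination of $t$ tests admits no zigzag longer than $t+1$, and zigzags can be exponentially long. Nevertheless, a separator can be \emph{evaluated} efficiently.

\begin{theorem}\label{thm:compute}
Given $\A$ and $n$, one can define a $(10m+8n+7)$-piecewise testable language $S$ that separates $K$ from every language that is separable from $K$ and accepted by an NFA with $n$ states. Whether $w\in S$ can be decided in time polynomial in the size of $\A$, $n$, $|\Sigma|$, and $|w|$.
\end{theorem}

We approximate the $\sim_j$-class of a word $u=b_1\cdots b_\ell$ by a small automaton. An interval $P$ of $u$ is \emph{$j$-guarded} if $u[P]$ is immediately preceded by a factor $x_1\cdots x_j$, or immediately followed by a factor $x_j\cdots x_1$, such that
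\[
\Al(x_1)\supseteq\cdots\supseteq\Al(x_j)\supseteq\Al(u[P]).
\]
We call $x_1,\dots,x_j$ its left, respectively right, \emph{guards}. Intervals without positions are always $j$-guarded. Let $\Gamma_c$ be the alphabet of the longest $j$-guarded interval that ends at cut $c$, and put
\[
E_j(u)=\Gamma_0^*\,b_1\,\Gamma_1^*\cdots b_\ell\,\Gamma_\ell^* .
\]

\begin{lemma}\label{lem:guard}
Every word of $E_j(u)$ is $\sim_j$-equivalent to $u$.
\end{lemma}

Conversely, this language is rich enough to dominate the words that are equivalent to $u$ at a somewhat higher level. This remains true if we have to stay inside a regular language.

\begin{lemma}[Pumping]\label{lem:pump}
Let $u\in K$, $u\preceq w$, and $u\sim_{2(j+m)+1}w$. Then there is a word $u'\in K\cap E_j(u)$ with $w\preceq u'$.
\end{lemma}

To decide whether $w\in S$, we compute a normal form $v$ of $w$. We then test whether some word of $K$ lies above $v$ and below a word of $E_{2(m+n)}(v)$.

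\section{The Length of Zigzags}\label{sec:zigzag}

Let $\zeta(m,n)$ be the maximal length of a zigzag between separable languages of NFAs with at most $m$ and $n$ states, over any alphabet.

\begin{theorem}\label{thm:zigzag}
For $m,n\ge3$ and $j=\lfloor\min(m,n)/3\rfloor-1$, we have
\[
2^{m+n-5}\,(81/64)^{j}\ \le\ \zeta(m,n)\ \le\ 118^{m+n}.
\]
In particular, $\zeta(m,n)>2^{m+n}$ if $m,n\ge48$, and $\zeta(n,n)=\Omega(9^{2n/3})$.
\end{theorem}

For the upper bound, we first replace the size of the alphabet by a measure that depends on the automata. A \emph{$\Gamma$-component} is a strongly connected component of $\A$ or $\B$ after deleting the transitions with labels outside $\Gamma$. Its \emph{alphabet} is the set of labels of the remaining transitions inside it. It is \emph{full} if this alphabet is $\Gamma$. The \emph{children} of $\Gamma$ are the alphabets of the $\Gamma$-components that are not full. The \emph{rank} of $\Gamma$ is the largest $h$ for which there is a sequence $\Gamma=\Gamma_0,\Gamma_1,\dots,\Gamma_h$ with each term a child of the previous one.

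\begin{lemma}\label{lem:rank}
Every alphabet has rank at most $2(m+n)-2$.
\end{lemma}

Now fix a zigzag $w_1\preceq\cdots\preceq w_r$. Choose sets $U_1\subseteq\cdots\subseteq U_r$ of positions of $w_r$ that spell its words, and accepting runs $\rho_i$ on $U_i$ that belong alternately to the two automata. For $i<r$, the runs $\rho_i$ and $\rho_{i+1}$ assign a vertex of the synchronization graph to each cut. Index $i$ \emph{fails} on $[c,d]$ if the vertex at $d$ is not reachable from the vertex at $c$. The \emph{width} of $i$ on an interval is the total number of states that these two runs visit there.

\begin{lemma}[Counting]\label{lem:count}
Let $I$ be an interval, let $\Gamma$ have rank at most $h$, and let $b\ge0$ be an integer. At most $3^b\bigl((25/4)^h-1\bigr)$ indices $i$ fail on $I$, have width at most $b$ on $I$, and satisfy $U_{i+1}[I]\in\Gamma^*$.
\end{lemma}

The proof splits $I$ into pieces of smaller rank. There may be many pieces, but a split into $t+1$ pieces reduces the width by at least $t-2$. Large splits therefore contribute only a convergent series.

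For the lower bound, we temporarily allow several initial states. A \emph{system of length $r$} consists of two NFAs that have no infinite zigzag, together with a zigzag of even length $r$ whose last word labels a path from an initial state in each of the automata.

\begin{lemma}\label{lem:nine}
From a system of length $r$ one can obtain
\begin{enumerate}[(a)]
\item a system of length $2r$ by adding one state to the first automaton, and
\item a system of length $9r$ by adding two states to the first automaton and one to the second.
\end{enumerate}
\end{lemma}

Part (a) is the doubling of~\cite{HMT}, and three doublings would give $8r$. Part (b) gains a ninth copy of the zigzag by inserting a letter into the \emph{middle} of the current word. This leaves the realm of zigzags of prefixes, which never exceed length $2^{m+n}$~\cite{HMT}.

\section{Conclusions and Further Questions}

Separable regular languages are separable by subsequences of linear length, and a separator of this kind can be evaluated in polynomial time. The worst-case length is $(2-o(1))(m+n)$ as $\min(m,n)\to\infty$, while the worst-case length of zigzags is $2^{\Theta(m+n)}$.

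Three gaps remain. We have not determined the base of the exponential growth of $\zeta(n,n)$: per state, it lies between $9^{1/3}>2.08$ and $118$. In particular, we do not settle the first inequality of~\cite{HMT} for $d<118$. For $m=n$, our bounds on the length of the subsequences differ by an additive $O(\sqrt n)$. Finally, can a separator that is evaluated in polynomial time always attain the length $2(m+n)$?

\begin{thebibliography}{99}
\bibitem{AZ} J.~Almeida and M.~Zeitoun. The pseudovariety $\mathsf J$ is hyperdecidable. \emph{RAIRO Theor. Inform. Appl.} 31(5):457--482, 1997.
\bibitem{CMM} W.~Czerwi\'nski, W.~Martens, and T.~Masopust. Efficient separability of regular languages by subsequences and suffixes. In \emph{ICALP}, LNCS 7966, 150--161, 2013. arXiv:1303.0966.
\bibitem{FK} L.~Fleischer and M.~Kufleitner. Testing Simon's congruence. In \emph{MFCS}, 2018. arXiv:1804.10459.
\bibitem{HM} P.~Hofman and W.~Martens. Separability by short subsequences and subwords. In \emph{ICDT}, LIPIcs 31, 230--246, 2015.
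\bibitem{HMT} \v S.~Holub, T.~Masopust, and M.~Thomazo. On the height of towers of subsequences and prefixes. \emph{Inform. and Comput.}, 2019. arXiv:1705.02813.
\bibitem{KP} O.~Kl\'ima and L.~Pol\'ak. Alternative automata characterization of piecewise testable languages. In \emph{DLT}, LNCS 7907, 289--300, 2013.
\bibitem{Masopust} T.~Masopust. Separability by piecewise testable languages is PTime-complete. \emph{Theoret. Comput. Sci.}, 2018. arXiv:1704.07856.
\bibitem{PRZ} T.~Place, L.~van Rooijen, and M.~Zeitoun. Separating regular languages by piecewise testable and unambiguous languages. In \emph{MFCS}, LNCS 8087, 729--740, 2013. arXiv:1304.6734.
\bibitem{SS} J.~Sakarovitch and I.~Simon. Subwords. Chapter~6 of M.~Lothaire, \emph{Combinatorics on Words}. Addison-Wesley, 1983.
\bibitem{Simon} I.~Simon. Piecewise testable events. In \emph{Automata Theory and Formal Languages}, LNCS 33, 214--222, 1975.
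\bibitem{Stern} J.~Stern. Characterizations of some classes of regular events. \emph{Theoret. Comput. Sci.} 35:17--42, 1985.
\end{thebibliography}

\appendix
\section*{Appendix}

Both lower bounds use the following observation. Suppose that, in an infinite zigzag, the words from one of the languages contain boundedly many occurrences of a letter. The number of occurrences never decreases along the zigzag, so it is eventually constant. From then on, the embeddings match these occurrences in order. Hence the factors delimited by corresponding occurrences again form increasing sequences.

\section*{Proofs of Section~\ref{sec:short}}

\begin{proof}[Proof of Lemma~\ref{lem:absorb}]
Let $w=a_1\cdots a_\ell$, and let $W$ be the set of all its positions. Fix $z\notin U\cap V$ and put $a=a_z$. Call a pair $(\alpha,\beta)$ of words \emph{admissible} if
\[
\alpha\preceq w[0,z-1],\qquad \beta\preceq w[z,\ell],\qquad |\alpha\beta|<k .
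\]
For such a pair, $\alpha a\beta$ is a subsequence of $w$ of length at most $k$, and hence a subsequence of the words spelled by $U$ and $V$. For $X\in\{U,V,W\}$, let $l_X$ be the first cut with $\alpha\preceq X[0,l_X]$, and let $r_X$ be the last cut with $\beta\preceq X[r_X,\ell]$. Then
\[
l_W\le l_X<r_X\le r_W\qquad\text{and}\qquad l_W<z\le r_W .
\]
A letter $c$ occurs in $X[l_X,r_X]$ if and only if $\alpha c\beta\preceq X[0,\ell]$. Since $|\alpha c\beta|\le k$, the three words $X[l_X,r_X]$ have the same alphabet $\Gamma$, and $a\in\Gamma$.

Define the \emph{weight} of the pair as
\[
\sum_{X\in\{U,V\}}\Bigl(\bigl|\{\rho_X(i)\mid l_X\le i\le r_X,\ i<z\}\bigr|+\bigl|\{\rho_X(i)\mid l_X\le i\le r_X,\ i\ge z\}\bigr|\Bigr).
\]
It lies between $2$ and $2(m+n)=k$. Consider the admissible pairs for which $|\alpha\beta|$ plus the weight is at most $k$. The pair $(\eps,\eps)$ is one of them. Fix one with $|\alpha\beta|$ maximal. Then $|\alpha\beta|\le k-2$, and no admissible pair $(\alpha c,\beta)$ or $(\alpha,c\beta)$, with $c$ a letter, has smaller weight.

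Put $\Delta=\Al(w[l_W,z-1])$ and $\Delta'=\Al(w[z,r_W])$, so that $\Gamma=\Delta\cup\{a\}\cup\Delta'$. We claim the following for $X\in\{U,V\}$.
\begin{itemize}
\item[(L)] If $l_X<z$, then $\rho_X$ has a cycle with alphabet $\Delta$ inside $[l_W,z-1]$.
\item[(R)] If $r_X\ge z$, then $\rho_X$ has a cycle with alphabet $\Delta'$ inside $[z,r_W]$.
\end{itemize}
For (L), let $i$ be the last cut of $[l_X,\min(r_X,z-1)]$ with $\rho_X(i)=\rho_X(l_X)$. The alphabet of the cycle $[l_X,i]$ is a subset of $\Delta$. Suppose that it misses some $c\in\Delta$. Then $(\alpha c,\beta)$ is admissible, and passing to this pair moves $l_X$ beyond $i$. The state $\rho_X(i)$ thus disappears from the first set counted for $X$, and none of the four sets grows. The weight decreases, which is a contradiction. The proof of (R) is symmetric.

Suppose first that $l_X<z\le r_X$ for both $X=U$ and $X=V$. One of these sets omits $z$, yet $X[l_X,r_X]$ contains $a$. Hence $a\in\Delta$ or $a\in\Delta'$. In the first case, both runs absorb $[l_W,z]$ by (L). In the second, both absorb $[z-1,r_W]$ by (R).

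Otherwise, by left-right symmetry, we may assume that $l_X\ge z$ for some $X\in\{U,V\}$. Then $[l_X,r_X]\subseteq[z,r_W]$, so $\Delta'=\Gamma$. Take any $Y\in\{U,V\}$. If $r_Y\ge z$, then (R) gives a cycle of $\rho_Y$ with alphabet $\Gamma$. If $r_Y<z$, then $[l_Y,r_Y]\subseteq[l_W,z-1]$, so $\Delta=\Gamma$, and (L) gives such a cycle. Thus both runs absorb $[l_W,r_W]$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:blocks}]
Extend each member of $\I$ as far as possible in both directions without changing its alphabet. From the extended intervals, select an inclusion-minimal family that covers all positions covered by $\I$. No selected interval includes another. We can therefore list them as $J_t=[l_t,r_t]$, for $t=1,2,\dots$, with both $l_t$ and $r_t$ strictly increasing. Put $r_0=0$. The blocks are the intervals $B_t=[\max(l_t,r_{t-1}),r_t]$ and the single positions outside all $J_t$.

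Let $J_t$ be the extension of $I\in\I$. Clearly $\Al(w[B_t])\subseteq\Al(w[I])$. Let $C\subseteq I$ satisfy $\Al(w[C])=\Al(w[I])$. If $C$ ended before cut $r_{t-1}$, then $C\subseteq J_{t-1}$. The intervals $J_{t-1}$ and $J_t$ would overlap, and every letter of $J_t$ would occur in $J_{t-1}$. But then $J_{t-1}$ could be extended up to $r_t$. Hence the right end of $C$ lies in $B_t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If (3) holds, then the union of the $\sim_k$-classes that meet $K$ is a separator, which gives (2). Clearly (2) implies (1), and (1) implies (4) by Theorem~\ref{thm:cmm}.

It remains to show that (4) implies (3). Suppose that $u\in K$, $v\in L$, and $u\sim_k v$. Take $w$ as in Lemma~\ref{lem:simon}, sets $U$ and $V$ that spell $u$ and $v$, and accepting runs $\rho_U$ and $\rho_V$. Apply Lemma~\ref{lem:blocks} to the family of intervals that both runs absorb. We show that each block $[i,j]$ gives an edge from $(\rho_U(i),\rho_V(i))$ to $(\rho_U(j),\rho_V(j))$.

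In case (a), the position of the block belongs to $U\cap V$ by Lemma~\ref{lem:absorb}, so both runs read the same letter. In case (b), put $\Gamma=\Al(w[I])$. Each run has a cycle with alphabet $\Gamma$ that ends in the block, and it reads only letters of $\Gamma$ in the block. So its state at $i$ is $\Gamma$-connected to its state at $j$.

These edges form a path from the initial pair to an accepting pair. Hence the automata are synchronizable.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:wrap}]
Let $f,g\notin\Sigma$ be the new letters.

To $\A$ we add states $s_0,\dots,s_{p-1}$ with self-loops under $\Sigma$, and a state $s$ with self-loops under $\Sigma\cup\{g\}$. There are $f$-transitions from $s_i$ to $s_{(i+1)\bmod p}$, and from $s_{p-1}$ to the initial state of $\A$. There are $g$-transitions from the accepting states of $\A$ to $s$. The new initial state is $s_0$, and $s$ is the only accepting state. In a word of the resulting language $K'$, all $f$'s precede all $g$'s, the number of $f$'s is a positive multiple of $p$, and $g$ occurs. Moreover, the \emph{middle factor}, between the last $f$ and the first $g$, belongs to $K$.

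To $\B$ we add states $t_0,\dots,t_{N-1}$ with self-loops under $\Sigma$, and transitions $t_i\trans{f}t_{i+1}$, where $t_N$ denotes the initial state of $\B$. Let $i_1<\dots<i_{N'}$ be the indices below $N$ that are not divisible by $p$, so that $N'=N-N/p$. We add $g$-transitions from the accepting states of $\B$ to $t_{i_1}$, and along the path $t_{i_1},t_{i_2},\dots,t_{i_{N'}}$. The new initial state is $t_0$, and $t_{i_{N'}}$ is the only accepting state. Call the resulting language $L'$.

\emph{Separability.} Suppose that there is an infinite zigzag between $K'$ and $L'$. Each of its words embeds in a word of $K'$, so it has no $g$ before an $f$. A word of $L'$ with this property contains at most $N$ letters $f$ and at most $N'$ letters $g$. After discarding finitely many words, both numbers are therefore constant. The number $i$ of $f$'s is a positive multiple of $p$, and $g$ occurs.

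An accepting run on a word of the zigzag from $L'$ is in state $t_i$ after the last $f$. If $i<N$, it stays there until the first $g$, but $t_i$ has no outgoing $g$-transition. Hence $i=N$, and the middle factor belongs to $L$. The middle factors now form an infinite zigzag between $K$ and $L$, contrary to Theorem~\ref{thm:cmm}. By the same theorem, $K'$ and $L'$ are separable.

\emph{Equivalent words.} Let $\gamma$ be a word with alphabet $\Sigma$, and put $x=(\gamma f)^N$ and $y=(g\gamma)^{N'}$. Then $xuy\in K'$ and $xvy\in L'$. Take a subsequence of $xuy$ of length at most $k+N+N'$. Write it as $\alpha\mu\beta$ with $\alpha\preceq x$, $\mu\preceq u$, and $\beta\preceq y$, where $\mu$ is as short as possible.

If $|\mu|>k$, then $|\alpha|<N$ or $|\beta|<N'$. Every word over $\Sigma\cup\{f\}$ of length at most $N$ embeds in $x$, and every word over $\Sigma\cup\{g\}$ of length at most $N'$ embeds in $y$. So we could move a letter from $\mu$ to $\alpha$ or to $\beta$. Hence $|\mu|\le k$, which gives $\mu\preceq v$ and $\alpha\mu\beta\preceq xvy$. By symmetry, $xuy\sim_{k+N+N'}xvy$.
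\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $M$ and $N$ be the largest multiples of $p$ with $M\le m-p-3$ and $N\le n-p-3$. They are positive because $m,n\ge p^2\ge2p+3$, and $M+N\ge m+n-4p-4$.

Start with the languages $\{\eps\}$ and $\{a\}$, which have NFAs with one and two states, and note that $\eps\sim_0a$. Apply Lemma~\ref{lem:wrap} with parameter $N$. Then apply it with parameter $M$ and the roles of the automata exchanged. The resulting automata use five letters and have $M+p+2$ and $N+p+3$ states. Their languages are separable and contain a pair of $\sim_k$-equivalent words for $k=(2-1/p)(M+N)$.
\end{proof}

\section*{Proofs of Section~\ref{sec:compute}}

\begin{proof}[Proof of Lemma~\ref{lem:guard}]
We first recall a fact of Simon: if $\Al(x_1)\supseteq\cdots\supseteq\Al(x_j)\supseteq\Al(x_{j+1})$, then $x_1\cdots x_jx_{j+1}\sim_jx_1\cdots x_j$. To see this, embed a word $c_1\cdots c_q$ with $q\le j$ in the longer word. Let $t$ be the last index such that $c_t$ lands in $x_1\cdots x_t$, with $t=0$ if there is none. For $s>t$, the letter $c_s$ lands to the right of $x_s$, so it also occurs in $x_s$, and we move it there. This gives an embedding in the shorter word.

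By this fact and its mirror image, replacing a $j$-guarded factor by any word over its alphabet preserves the $\sim_j$-class.

A word of $E_j(u)$ arises as follows. For each cut $c$ with $\Gamma_c\ne\emptyset$, take the longest $j$-guarded interval ending at $c$, and insert a word over its alphabet at its right end. Fix guards for these intervals. We perform the insertions in order of nonincreasing left ends. It suffices to show that each untreated interval and its guards remain consecutive factors with unchanged alphabets.

Suppose that we insert $\gamma$ at the right end of $P$, and let $P'$ be untreated. Then $P'$ starts no later than $P$, so left guards of $P'$ are not affected. If the last letter of $P$ lies in $P'$ or in a right guard of $P'$, we count $\gamma$ as part of that factor. The alphabet of this factor contains every letter from the start of $P'$ to the end of the factor. It therefore contains all letters of $P$ and does not change. In every other case, neither $P'$ nor its guards are affected.
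\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:pump}]
Let $w=a_1\cdots a_\ell$, let $U$ spell $u$, and let $\rho$ be an accepting run on $U$. Let $\I$ consist of the intervals $I$ that include a cycle $C$ with alphabet $\Al(w[I])$ such that the occurrence $U[C]$ is $j$-guarded in $u$. We claim that every position $z\notin U$ lies in a member of $\I$.

Suppose that $z$ does not, and put $a=a_z$. We define cuts $0=i_0<i_1<\cdots$ below $z$. Given $i_{t-1}$, put $\Delta_t=\Al(w[i_{t-1},z])$. If $U[i_{t-1},z]$ misses a letter of $\Delta_t$, we stop. Otherwise, $i_t$ is the first cut with $\Al(U[i_{t-1},i_t])=\Delta_t$, and $i_t<z$ because $z\notin U$. Note that $\Delta_1\supseteq\Delta_2\supseteq\cdots$, and that the leftmost embedding of $a_{i_1}\cdots a_{i_t}$ in $U$ ends at position $i_t$.

If $i_{j+m}$ is defined, then $\rho(i_s)=\rho(i_t)$ for some $j\le s<t\le j+m$. The cycle $[i_s,i_t]$ has alphabet $\Delta_{s+1}=\Al(w[i_s,z])$. It is guarded by the $j$ factors $U[i_{q-1},i_q]$ with $s-j<q\le s$. Then $[i_s,z]\in\I$, contrary to our assumption.

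So the process stops at some step $t\le j+m$, with a missing letter $c$. Put $\alpha=a_{i_1}\cdots a_{i_{t-1}}$ if $c=a$, and $\alpha=a_{i_1}\cdots a_{i_{t-1}}c$ otherwise. In both cases,
\[
|\alpha|\le j+m,\qquad\alpha\preceq w[0,z-1],\qquad\alpha a\not\preceq U[0,z].
\]
Symmetrically, there is a word $\beta$ with $|\beta|\le j+m$, $\beta\preceq w[z,\ell]$, and $a\beta\not\preceq U[z-1,\ell]$. The word $\alpha a\beta$ embeds in $w$. It does not embed in $u$, since its displayed letter $a$ can be placed neither before nor after $z$. This contradicts $u\sim_{2(j+m)+1}w$ and proves the claim.

Now apply Lemma~\ref{lem:blocks} to $\I$. For each block of type (b), take the cycle $C$ that witnesses $I\in\I$. Its right end lies in the block, and there we insert $\ell$ copies of $U[C]$ into $u$. Insertions at the same cut of $u$ are made in the order of their blocks. The resulting word $u'$ belongs to $K$, because we have inserted cycles. It belongs to $E_j(u)$, because these cycles are $j$-guarded. Finally, $w\preceq u'$: the position of a block of type (a) belongs to $U$, and a block of type (b) embeds in the word inserted for it.
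\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:compute}]
Put
\[
k_0=2(m+n),\qquad k_1=2(k_0+1)+1,\qquad k_2=2(k_1+m)+1=10m+8n+7 .
\]
The \emph{normal form} of $w$ is the lexicographically least among the shortest words of its $\sim_{k_2}$-class. Fleischer and Kufleitner~\cite{FK} show that it can be computed in time $O(|\Sigma||w|)$, even when $k_2$ is part of the input. Let $S$ be the set of words whose normal form $v$ satisfies
\begin{equation}\label{eq:test}
v\preceq u'\preceq v'\qquad\text{for some }u'\in K\text{ and }v'\in E_{k_0}(v).
\end{equation}
By definition, $S$ is $k_2$-piecewise testable.

An interval has $j\ge1$ left guards if and only if it is immediately preceded by an interval that has $j-1$ left guards and contains all its letters. The same holds on the right. Hence an NFA for $E_{k_0}(v)$ can be computed in polynomial time by dynamic programming. Condition~\eqref{eq:test} asks whether $K$, the upward closure of $v$, and the downward closure of $E_{k_0}(v)$ have a common word. This is an emptiness test on a product of three NFAs of polynomial size.

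Let $L$ be separable from $K$ and accepted by an NFA with $n$ states. If $w\in S$, then $v'\sim_{k_0}v$ by Lemma~\ref{lem:guard}, and hence $u'\sim_{k_0}v\sim_{k_0}w$. As $u'\in K$, Theorem~\ref{thm:main} gives $w\notin L$.

Finally, let $u\in K$ have normal form $v$. By Lemma~\ref{lem:simon}, the words $u$ and $v$ have a common superword $w\sim_{k_2}u$. Lemmas~\ref{lem:pump} and~\ref{lem:guard}, with $j=k_1$, give $u'\in K$ with $w\preceq u'$ and $u'\sim_{k_1}u$. Thus $v\preceq u'$ and $v\sim_{k_1}u'$. Apply Lemma~\ref{lem:pump} to these two words, with $j=k_0$ and the one-state automaton for $\Sigma^*$. It gives $v'\in E_{k_0}(v)$ with $u'\preceq v'$. Hence $u\in S$.
\end{proof}

\section*{Proofs of Section~\ref{sec:zigzag}}

\begin{proof}[Proof of Lemma~\ref{lem:rank}]
We take the state sets of $\A$ and $\B$ to be disjoint. Consider $\Gamma_0\supsetneq\cdots\supsetneq\Gamma_h$, where $\Gamma_t$ is the alphabet of a $\Gamma_{t-1}$-component $C_t$ that is not full. Every letter of $\Gamma_t$ labels a transition between states of $C_t$. So if $C_t$ is a $\Gamma_s$-component for some $s\ge t$, then it is a full one. Hence $C_1,\dots,C_h$ are distinct.

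Shrinking the alphabet refines the partition into components, so any two of these sets are nested or disjoint. A family of nonempty subsets of an $m$-element set with this property has at most $2m-1$ members. Therefore $h\le(2m-1)+(2n-1)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:count}]
We use induction on $h$. Let $T$ be the set of indices to be counted, and let $i\in T$. On $I$, the runs $\rho_i$ and $\rho_{i+1}$ read only letters of $\Gamma$. If such a run visits a full $\Gamma$-component, then its first state on $I$ is $\Gamma$-connected to its last. Since $i$ fails on $I$, one of the two runs, which we call $\tau_i$, visits no full component on $I$. In particular, $T$ is empty if $\Gamma$ has no children, which settles the case $h=0$. From now on, assume that $\Gamma$ has a child.

\emph{Heavy intervals.} Call a word over $\Gamma$ \emph{light} if its alphabet is included in a child of $\Gamma$, and \emph{heavy} otherwise. Superwords of heavy words are heavy, and the empty word is light. For $i\in T$, fix a largest possible family of intervals $J\subseteq I$, pairwise without common positions, such that $U_i[J]$ is heavy. Call them the \emph{heavy intervals of $i$}, and let $t(i)$ be their number.

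On each of them, $\tau_i$ reads a heavy word. It must therefore pass from one $\Gamma$-component to another, since otherwise it would read a word over a child of $\Gamma$. Within $I$, a run never returns to a $\Gamma$-component that it has left. Consequently $t(i)\le b$, and we have the following.
\begin{itemize}
\item[($*$)] If $e$ heavy intervals of $i$ share no position with an interval $I'\subseteq I$, then $i$ has width at most $b-e$ on $I'$.
\end{itemize}

\emph{Splitting.} Fix $t$ such that $T_t=\{i\in T\mid t(i)=t\}$ is nonempty, and let $i^*=\max T_t$. Going through $I$ from the left, repeatedly cut off the shortest interval on which $U_{i^*}$ spells a heavy word. This greedy procedure finds the largest possible number of such intervals, which is $t$. Let $z_1<\dots<z_t$ be their last positions. Removing these positions splits $I$ into intervals $I_0,\dots,I_t$, and every $U_{i^*}[I_s]$ is light.

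Let $i\in T_t\setminus\{i^*\}$, so that $U_i\subseteq U_{i+1}\subseteq U_{i^*}$. By transitivity of reachability, $i$ fails on some $[z_s-1,z_s]$ or on some $I_s$. The former requires $z_s\in U_{i+1}\setminus U_i$, which holds for at most one $i$ for each $s$.

Consider the indices that fail on $I_s$. For all of them, $U_{i+1}[I_s]$ is a word over one fixed child of $\Gamma$, which has rank at most $h-1$. No heavy interval of $i$ is included in $I_s$, so each one that shares a position with $I_s$ contains a position $z_q$ adjacent to $I_s$. Let $e_s\in\{0,1,2\}$ be the number of positions $z_q$ adjacent to $I_s$. By ($*$), the width of $i$ on $I_s$ is at most $b-t+e_s$. With $F=(25/4)^{h-1}-1$, the induction hypothesis gives
\[
|T_t|\le1+t+3^bF\lambda_t,\qquad\text{where }\lambda_t=\sum_{s=0}^t3^{e_s-t}.
\]

\emph{Summing.} We have $\lambda_0=1$, and $\lambda_t=2\cdot3^{1-t}+(t-1)3^{2-t}$ for $t\ge1$. Hence $\sum_{t\ge0}\lambda_t=1+3+9/4=25/4$. Moreover, $\sum_{t=0}^b(1+t)=(b+1)(b+2)/2\le3^b$. It follows that
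\[
|T|\le3^b\Bigl(1+\frac{25}{4}F\Bigr)\le3^b\bigl((25/4)^h-1\bigr).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:nine}]
Let the given system consist of automata $\A_0,\B_0$ over $\Sigma_0$ and the zigzag $w_1,\dots,w_r$. Put $x_0=w_r$. In all constructions below, the new states are initial and not accepting, and the old initial and accepting states are kept.

\emph{Part (a).} Let $\Sigma_1=\Sigma_0\cup\{e_1\}$ for a new letter $e_1$. Obtain $\A_1$ by adding a state $s_1$ with self-loops under $\Sigma_0$ and $e_1$-transitions to all initial states of $\A_0$. Obtain $\B_1$ by adding $e_1$-transitions from every state of $\B_0$ to every initial state. Then
\[
w_1,\dots,w_r,\quad x_0e_1w_1,\dots,x_0e_1w_r
\]
is a zigzag, and both automata can read its last word $x_1=x_0e_1x_0$.

Words accepted by $\A_1$ contain at most one $e_1$. In an infinite zigzag, either no word contains $e_1$, or eventually all words contain exactly one. The words themselves in the first case, and their suffixes after $e_1$ in the second, would form an infinite zigzag between $\A_0$ and $\B_0$.

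\emph{Part (b).} Apply part (a) a second time, with a new state $s_2$ and a new letter $e_2$. We obtain a system $\A_2,\B_2$ over $\Sigma_2$, with a zigzag $v_1,\dots,v_{4r}$ that ends in $x_2=x_1e_2x_1$. Take three further letters $c,d,e$.
\begin{itemize}
\item Obtain $\A_3$ from $\A_2$ by adding the transition $s_1\trans{c}s_2$, $d$-transitions from $s_2$ to all initial states of $\A_0$, and $e$-transitions from every state to all initial states of $\A_2$.
\item Obtain $\B_3$ from $\B_2$ by adding a state $t$ with self-loops under $\Sigma_2\cup\{c,d\}$, and both $d$- and $e$-transitions from $t$ to all initial states of $\B_0$. These are also the initial states of $\B_2$.
\end{itemize}
Put $y=x_1e_2c\,x_1$, so that $x_2\preceq y$. The automaton $\B_3$ can read $y$ while staying in $t$, and $\A_3$ has the path
\[
s_2\trans{x_1}s_2\trans{e_2}s_1\trans{c}s_2\trans{x_1}s_2 .
\]
Therefore
\[
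v_1,\dots,v_{4r},\quad ydw_1,\dots,ydw_r,\quad ydx_0ev_1,\dots,ydx_0ev_{4r}
\]
is a zigzag of length $9r$, and both automata can read its last word.

Suppose that there is an infinite zigzag between $\A_3$ and $\B_3$. A word accepted by $\B_3$ contains at most one $e$. A word without $e$ accepted by $\A_3$ contains at most one $d$, because after $d$ the run stays in $\A_0$. After discarding finitely many words, we are in one of three cases.
\begin{enumerate}
\item \emph{Every word contains exactly one $e$.} For the words accepted by $\B_3$, the suffix after $e$ belongs to $L(\B_2)$. The suffixes form an increasing sequence, so all of them are words over $\Sigma_2$. Those coming from $\A_3$ then belong to $L(\A_2)$. This gives an infinite zigzag between $\A_2$ and $\B_2$.
\item \emph{No word contains $e$, and every word contains exactly one $d$.} For the words accepted by $\A_3$, the suffix after $d$ belongs to $L(\A_0)$. So all these suffixes are words over $\Sigma_0$. An accepting run of $\B_3$ must be in $t$ before the only $d$, and must leave $t$ when reading it. The corresponding suffix belongs to $L(\B_2)\cap\Sigma_0^*=L(\B_0)$. This gives an infinite zigzag between $\A_0$ and $\B_0$.
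\item \emph{No word contains $d$ or $e$.} Then the accepting runs of $\B_3$ avoid $t$, so all words of the zigzag are over $\Sigma_2$. They form an infinite zigzag between $\A_2$ and $\B_2$.
\end{enumerate}
Each case is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:zigzag}]
For the upper bound, consider a zigzag of length $r$ between separable languages. By Theorem~\ref{thm:cmm}, the automata are not synchronizable. So every index $i<r$ fails on the whole of $w_r$, where its width is at most $m+n$. Lemmas~\ref{lem:rank} and~\ref{lem:count} give
\[
r\le3^{m+n}(25/4)^{2(m+n)}<118^{m+n}.
\]

For the lower bound, start with two automata that each consist of a single transition $0\trans{a}1$, with initial state $0$. Let the first accept in state $0$ and the second in state $1$. Together with the zigzag $\eps,a$, they form a system of length $2$.

Apply Lemma~\ref{lem:nine}(b) $2j$ times, exchanging the roles of the automata each time. Each automaton then has $3j+2$ states, and the length is $2\cdot81^j$. Next, apply Lemma~\ref{lem:nine}(a) to either automaton until they have $m-1$ and $n-1$ states. One more state in each automaton makes the initial state unique without changing the language. The languages are separable by Theorem~\ref{thm:cmm}, and the zigzag has length
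\[
2\cdot81^j\cdot2^{m+n-6j-6}=2^{m+n-5}(81/64)^j .
\]
If $m,n\ge48$, then $j\ge15$ and $(81/64)^j>32$. In that case the alphabet has $m+n+4j-5\ge m+n$ letters, as the open problem of~\cite{HMT} requires.
\end{proof}

\end{document}
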